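\documentclass{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbb A}
\newcommand\cont{\mathfrak c}
\newcommand\fin{\mathit{fin}}
\newcommand\Pow{\mathcal P}
\newcommand\Pomfin{\Pow(\N)/\fin}
\newcommand\Afin{\A^{\N}/\fin}
\newcommand\Nstar{\N^*}
\newcommand\calJ{\mathcal J}
\newcommand\calS{\mathcal S}
\newcommand\calZ{\mathcal Z}
\newcommand\tv[1]{[\![#1]\!]}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\CH{\mathsf{CH}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\MAC{\mathsf{MA}_{\mathrm{countable}}}
\DeclareMathOperator\Fn{Fn}
\DeclareMathOperator\cf{cf}
\DeclareMathOperator\dom{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
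\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[$\Pomfin$ in the higher Cohen models]
      {A characterization of $\Pomfin$\\ in the higher Cohen models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize $\Pomfin$ in every Cohen model with $\cont<\aleph_\omega$, and
in every Cohen model whose ground model satisfies $\square$ at the singular
cardinals of countable cofinality. It is the algebra of truth values of the
unique suitably saturated and filtered Boolean-valued model of second-order
arithmetic. This extends theorems of Parovi\v{c}enko and Stepr\=ans and solves,
for these models, a problem of Dow and Hart.
The arithmetic is intrinsic: as soon as $\aleph_3$ Cohen reals have been added,
every automorphism of $\Pomfin$ extends uniquely to the reduced power of
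second-order arithmetic. In particular the ultrapower by a point of $\Nstar$ is
a topological invariant of that point. The number $\aleph_3$ is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about $\Nstar$ under the Continuum Hypothesis ($\CH$) comes
from Parovi\v{c}enko's characterization of $\Pomfin$, see~\cite{Par}: one checks
a few properties of a given algebra and a back-and-forth argument supplies an
isomorphism.
Stepr\=ans~\cite{St} showed that this method survives the addition of $\aleph_2$
Cohen reals. The reason is that the old sets below a new set form a countably
generated ideal, so that at each step of the recursion there are still only
countably many demands to meet.
Dow and Hart~\cite{DH} turned this into a pair of axioms, which define the
Cohen-Parovi\v{c}enko algebras, and they ended their paper with the problem of
characterizing $\Pomfin$ in an arbitrary Cohen model.

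Their axioms do not suffice for this.
Geschke~\cite{Ge} proved that if $\cont>\aleph_2$ then $\Pow(\N)$ is not tightly
$\sigma$-filtered, that is, it cannot be built one element at a time with only
countably generated ideals appearing along the way.
Avil\'es and Brech~\cite{AB} deduced that Cohen-Parovi\v{c}enko algebras are not
unique in the $\aleph_3$-Cohen model. They did obtain a uniqueness theorem for
every regular~$\cont$, but beyond $\aleph_2$ the algebra that it describes is
not $\Pomfin$.

The difficulty shows itself when two intermediate models are combined.
If $g_1,g_2\in\N^\N$ are mutually generic then the set $\{n:g_1(n)=g_2(n)\}$ does
not have a countably generated trace on the algebra generated by the sets in
$V[g_1]$ and those in $V[g_2]$. Yet this set is obtained from $g_1$ and $g_2$ by a
very simple operation; the operation is just not a Boolean one.
We therefore replace $\Pomfin$ by the reduced power $\Afin$ of second-order
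arithmetic~$\A$. This is a Boolean-valued model whose algebra of truth values is
$\Pomfin$.
We formulate three properties of such models. Two are forms of saturation, and the
third asks for a rich family of submodels over which everything is generic.
We call models with these properties Parovi\v{c}enko models.
Our first main result (Theorem~\ref{thm.unique} and Corollary~\ref{cor.char}) is
the following.

\begin{quote}\itshape
In a Cohen model with $\cont<\aleph_\omega$ there is exactly one Parovi\v{c}enko
model, and its algebra of truth values is $\Pomfin$.
The same is true for any value of $\cont$ if the ground model satisfies
$\square_\mu$ for all singular $\mu<\cont$ of countable cofinality.
\end{quote}

The proviso is met in all Cohen models unless $0^\sharp$ exists; we do not know
whether it can be dropped.

One might suspect that arithmetic is foreign to the problem. Our second main
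result (Theorem~\ref{thm.lift}) shows that the algebra itself determines it.

\begin{quote}\itshape
In every Cohen model with $\cont\ge\aleph_3$ each automorphism of $\Pomfin$
extends to exactly one automorphism of $\Afin$.
\end{quote}

Thus the autohomeomorphism group of $\Nstar$ is the automorphism group of the ring
$\Z^\N/\fin$, and points of $\Nstar$ of the same topological type have isomorphic
ultrapowers. This reverses the situation under $\CH$, where extensions are far from
unique, and the situation in the $\aleph_2$-Cohen model, where Stepr\=ans~\cite{St}
showed that the saturation of an ultrapower is not a topological invariant.
One is reminded of projective geometry, where planes can be wild but every space of
dimension at least three has coordinates.
The related problem of lifting autohomeomorphisms to $(\N\times[0,1])^*$ is studied
in \cite{BDH} and~\cite{Dow}.

Recently Brian and Dow~\cite{BD} used Davies trees to extend automorphisms from the
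ground model to higher Cohen models, and our use of these trees follows theirs.
Their recursion needs countably generated traces on the \emph{subalgebra generated
by} a union of intermediate models, whereas their Theorem~2.1 provides such traces
on the union itself. By Geschke's theorem the stronger property cannot hold at all
stages. We therefore do not use their result; its conclusion that automorphisms
extend is recovered in Corollary~\ref{cor.extend}.

In Section~\ref{sec.models} we define Parovi\v{c}enko models and show that $\Afin$ is
one in every Cohen model. Section~\ref{sec.unique} contains the proof of uniqueness.
In Section~\ref{sec.lift}, which does not depend on Section~\ref{sec.unique}, we
recover arithmetic from $\Pomfin$. Section~\ref{sec.appl} applies both theorems
to~$\Nstar$.

\section{Preliminaries}

\subsection{Functions modulo finite}

For a countable set $Q$, functions $f,h\in Q^\N$ and $Z\subseteq\N\times Q$ we write
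$\tv{f=h}$ and $\tv{f\in Z}$ for the elements of $\Pomfin$ determined by
$\{n:f(n)=h(n)\}$ and $\{n:(n,f(n))\in Z\}$. We identify $Z$ with the sequence of its
sections~$Z_n$. An element of $\Pomfin$ is said to belong to a model of set theory if
it has a representative there.

\subsection{Cohen reals}

A \emph{Cohen model} is a model $V[G]$, where $V$ satisfies the $\GCH$ and $G$ is
generic for $\Fn(\kappa\times\omega,2)$ with $\kappa\ge\aleph_2$.
For a subset $I$ of $\kappa$ \emph{that belongs to~$V$} we put
$V_I=V[G\restr(I\times\omega)]$. We use the following standard facts; \cite{Ku} has
the background.

\begin{itemize}
\item[(C1)] Every real belongs to $V_J$ for some countable $J$.
If $J$ is countable, nonempty and disjoint from $I$ then $V_{I\cup J}=V_I[g]$ for some
$g\in2^\omega\cap V_J$ that is Cohen over $V_I$. Every real of $V_I[g]$ is the image
of $g$ under a Borel function coded in~$V_I$.
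\item[(C2)] If $I$ is uncountable then the second-order arithmetic of $V_I$ is an
elementary substructure of that of $V[G]$.
\item[(C3)] If $I\subseteq\kappa$ belongs to $V[G]$ and $I\cap J\in V$ for every
countable $J\in V$ then $I\in V$.
\item[(C4)] $\MAC$ holds in $V[G]$. (For $\cf\kappa=\omega$ this uses~\cite{Mi}.)
\end{itemize}
For (C2) use homogeneity and move the support of a witness into $I$ by a permutation
of $\kappa$ that fixes the supports of the parameters. For (C3) take a countable
elementary substructure $N$ that contains a name $\dot I$. If $p$ decides
$\dot I\cap N$ then so does $p\cap N$, and then by elementarity $p\cap N$ decides all
of~$\dot I$.

The first part of the next lemma is due to Stepr\=ans~\cite{St}. The second is the
interpolation property that underlies the weak Freese-Nation property of $\Pow(\N)$,
see~\cite{FKS}.

\begin{lemma}\label{lem.trace}
\textup{(1)} Let $\Gamma$ be a subset of a countable set from $V$. For every $I$ there
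is a countable family $\calZ\in V_I$ such that whenever $\Gamma\subseteq Y\in V_I$
there is $Z\in\calZ$ with $\Gamma\subseteq Z\subseteq Y$.

\textup{(2)} If $a\le b$ in $\Pomfin$, with $a\in V_I$ and $b\in V_K$, then there is
$e\in V_{I\cap K}$ with $a\le e\le b$.
\end{lemma}

\begin{proof}
For (1) take a name $\dot\Gamma$ for the forcing $2^{<\omega}$ over $V_I$, and let
$\calZ$ consist of the sets $\{x:s\nVdash x\notin\dot\Gamma\}$, where $s\in2^{<\omega}$.
For (2) work over $V_{I\cap K}$ with the product of the forcings that produce $V_I$
and~$V_K$. If $(p,q)$ is in the generic filter and forces
$\dot a\setminus k\subseteq\dot b$ then $\{n\ge k:p\nVdash n\notin\dot a\}$ is as
required.
\end{proof}

\subsection{Elementary substructures}\label{subsec.elem}

Let $\theta$ be suitably large. A \emph{closed substructure} is an
$N\prec H(\theta)$, formed in $V$, with $\kappa\in N$ and $[N]^{\aleph_0}\subseteq N$.
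Every subset of $H(\theta)$ of size $\aleph_1$ or $\aleph_2$ is contained in a closed
substructure of the same size. If $N$ is closed then $N[G]$ is an elementary
substructure of the $H(\theta)$ of $V[G]$. It has the same ordinals as $N$ and the same
reals as $V_{N\cap\kappa}$, and each of its countable subsets is contained in one of its
countable elements.

We say that a Cohen model \emph{has squares} if in $V$ the principle $\square_\mu$
holds for all singular $\mu<\lambda$ of countable cofinality, where $\lambda$ is the
continuum of $V[G]$. By a theorem of D.~T. Soukup and L.~Soukup
\cite[Theorem~8.1]{SoSo} there is then in $V$, for every parameter $x$, a
\emph{sage Davies tree}. This gives us a sequence
$\langle M_\alpha:\alpha<\lambda\rangle$ of closed substructures of size $\aleph_1$, all
containing $x$, such that
\begin{itemize}
\item $\lambda\subseteq\bigcup_{\alpha<\lambda}M_\alpha$;
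\item $\langle M_\beta:\beta<\alpha\rangle\in M_\alpha$ for all $\alpha$;
\item each $\bigcup_{\beta<\alpha}M_\beta$ is the union of countably many closed
substructures that contain~$x$.
\end{itemize}
Cohen models with $\cont<\aleph_\omega$ have squares vacuously. If $0^\sharp$ does not
exist then, by the covering lemma, all Cohen models have squares.

\subsection{Baire category}

We write $[s]$ for the basic open subset of $2^\omega$ given by $s\in2^{<\omega}$, and we
identify finite and countable powers of $2^\omega$ with $2^\omega$.
For a Borel function $K:2^\omega\times2^\omega\to2^\omega$ and a Borel set
$X\subseteq2^\omega\times2^\omega$ we put
\[
X^K=\bigl\{x:\{c:(x,K(x,c))\in X\}\text{ is not meagre}\bigr\}.
\]
This is a Borel set, see \cite[16.1]{Ke}. The following lemma is a version of the familiar
fact that a Cohen extension is a Cohen, or trivial, extension of every intermediate model.

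\begin{lemma}\label{lem.factor}
For every Borel function $U=(U_0,U_1):2^\omega\to2^\omega\times2^\omega$ there is a Borel
function $K$ such that for all Borel sets $X$
\begin{enumerate}
\item if $U^{-1}[X]$ is meagre then so is $U_0^{-1}[X^K]$;
\item $U^{-1}[X]\setminus U_0^{-1}[X^K]$ is meagre.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a Borel set $Z$ null if $U_0^{-1}[Z]$ is meagre; `almost all' refers to this ideal.
By the countable chain condition there is for each $s\in2^{<\omega}$ a Borel set $Z_s$ such
that, for all Borel sets~$Z$,
\begin{equation}\label{eq.support}
Z\cap Z_s\text{ is null}\quad\text{iff}\quad[s]\cap U_0^{-1}[Z]\text{ is meagre.}
\end{equation}
If $\bigcup_{t\in S}[t]$ is a dense subset of $[s]$ then \eqref{eq.support} shows that
$Z_s=\bigcup_{t\in S}Z_t$ modulo a null set. In particular we can arrange that
$Z_\emptyset=2^\omega$ and $Z_s=Z_{s0}\cup Z_{s1}$ exactly. Let
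$T_x=\{z:(\forall k)(x\in Z_{z\restr k})\}$. This closed set meets $[s]$ iff $x\in Z_s$.
It follows that a dense open set has dense trace on $T_x$ for almost all~$x$, and hence
that a meagre set is relatively meagre in $T_x$ for almost all~$x$.

For each $n$ there is a dense set of strings $s$ such that $U_0(z)(n)$ has a constant value
on a comeagre part of $[s]$. By \eqref{eq.support} this value is $x(n)$ for almost all
$x\in Z_s$. So for almost all $x$ we have $U_0(z)=x$ on a comeagre subset of~$T_x$.

Let $L(x,c)$ be the point of $T_x$ that is built digit by digit, using the digit of $c$
whenever this is possible. Then $L$ is Borel and $L(x,\cdot)$ is a continuous open map
onto~$T_x$. Put $K=U_1\circ L$. For almost all $x$ we have $x\in X^K$ iff $U^{-1}[X]$ is not
meagre in $T_x$. This gives~(1). If $U^{-1}[X]$ is comeagre in $[s]$ then almost all points
of $Z_s$ are in $X^K$, so that $[s]\setminus U_0^{-1}[X^K]$ is meagre. This gives~(2).
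\end{proof}

\section{Three properties of $\Afin$}\label{sec.models}

\subsection{Boolean-valued models}

Let $\A=(\N,\Pow(\N),+,\cdot,\in)$. A \emph{formula} is a formula in the language of this
structure. When a single sort is more convenient we identify $n$ with $\{n\}$ and
$\Pow(\N)$ with $2^\omega$.

\begin{definition}
A \emph{model} consists of a set $R$, a Boolean algebra $B(R)$ with $0\neq1$, and a truth
value $\tv\varphi\in B(R)$ for each sentence $\varphi$ with parameters from $R$, such that
\begin{enumerate}
\item the connectives correspond to the Boolean operations, and every element of $B(R)$ is a
truth value;
\item if $(\forall\bar v)\varphi(\bar v)$ is true in $\A$ then $\tv{\varphi(\bar a)}=1$ for all
$\bar a$ from $R$;
\item $\tv{a=b}=1$ only if $a=b$;
\item for every formula $\varphi(v)$ with parameters there is a \emph{witness}, an $a\in R$
with $\tv{\varphi(a)}=\tv{(\exists v)\varphi(v)}$.
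\end{enumerate}
A \emph{submodel} is a subset $A$ of $R$ that contains a witness for each formula with
parameters from~$A$. A partial map $p$ between models is \emph{elementary} if
$\tv{\varphi(\bar a)}=0$ is always equivalent to $\tv{\varphi(p\bar a)}=0$. An
\emph{isomorphism} is an elementary bijection.
\end{definition}

The basic example is the reduced power $\Afin$. The truth value of $\varphi(\bar a)$ is the
class of $\{n:\A\models\varphi(\bar a(n))\}$, and $B(\Afin)=\Pomfin$.

Every infinite subset of a model is contained in a submodel of the same size.
An isomorphism induces an isomorphism between the algebras of truth values.
To see that a bijection between submodels is an isomorphism it suffices to check
quantifier-free formulas. Indeed, every truth value has the form $\tv{a=1}$, and the value of
an existential formula is the maximum of the values of its instances.

We say that $\varphi$ \emph{holds} if $\tv\varphi=1$. Everything that is true in $\A$ holds in
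every model, for example Lemma~\ref{lem.factor}. By a \emph{Borel set $X\in A$} we mean an
element of $A$ for which ``$X$ is a Borel code'' holds. We speak of Borel functions and of
sequences in the same way, and a \emph{countable set $Y\in A$} is the range of a sequence
in~$A$. Because a submodel contains witnesses it is closed under all the usual operations on
such objects. Every model contains the true natural numbers; unless we are describing a
construction inside a model, the indices $k$, $l$ and $m$ range over these.

\subsection{Parovi\v{c}enko models}

\begin{definition}
Let $A$ be a submodel of $R$. An element $z$ of $R$ is \emph{Cohen over $A$}, with
\emph{standard part} $g\in2^\omega$, if for every Borel set $X\in A$
\[
\tv{z\in X}=0\quad\text{iff}\quad
\text{``$X\cap[g\restr k]$ is meagre'' holds for some $k\in\omega$.}
\]
We call $A$ a \emph{Cohen submodel} if every element of $R$ has the form $F(z)$, where
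$F\in A$ is a Borel function and $z$ is Cohen over~$A$.
\end{definition}

Such a $z$ avoids every meagre Borel set from $A$ and extends each $g\restr k$.
Cohen submodels take the place of the $\aleph_0$-ideal subalgebras of~\cite{DH}.
For submodels $A$ and $C$ we put
\[
A\vee C=\{F(c):F\in A\text{ is a Borel function and }c\in C\}.
\]
This set contains $A\cup C$, and it is contained in every submodel that contains $A\cup C$.

\begin{definition}
A \emph{skeleton} of $R$ is a family $\calS$ of submodels, each of which is a Cohen submodel
or equal to $R$, such that
\begin{itemize}
\item[(S1)] every subset of $R$ of size at most $\aleph_1$ is contained in a member of $\calS$
of size at most $\aleph_1$;
\item[(S2)] the union of every countably directed subfamily of $\calS$ belongs to $\calS$;
\item[(S3)] if $A,C\in\calS$ then $A\vee C\in\calS$.
\end{itemize}
\end{definition}

Conditions (S1) and (S2) correspond to being $(\aleph_1,\aleph_0)$-ideal in the sense
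of~\cite{DH}. Condition (S3) is modelled on the additive skeletons of \cite{Ge} and~\cite{AB}.
Unlike those, our skeletons are not closed under unions of countable chains, and this is the
main source of work in the next section.

\begin{definition}
A \emph{Parovi\v{c}enko model} is a model $R$ of cardinality $\cont$ such that
\begin{itemize}
\item[(P1)] whenever $a_k\in R$ for $k\in\omega$, there is a sequence $x\in R$ such that
$x_k=a_k$ holds for each $k\in\omega$;
\item[(P2)] over every submodel of size less than $\cont$ there is a Cohen element with
standard part $000\ldots$;
\item[(P3)] $R$ has a skeleton.
\end{itemize}
\end{definition}

Property (P2) is the counterpart of the equality $\mathfrak m_c=\cont$ from~\cite{DH}.
We can now state the uniqueness theorem.

\begin{theorem}\label{thm.unique}
Assume that $\cont<\aleph_\omega$, or that the universe is a Cohen model with squares.
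Then all Parovi\v{c}enko models are isomorphic. If $\cont>\aleph_1$ then every isomorphism
between members of their skeletons of size at most $\aleph_1$ extends to an isomorphism
between the models.
\end{theorem}

Note that the case $\cont<\aleph_\omega$ does not mention forcing.

\subsection{In every Cohen model $\Afin$ is a Parovi\v{c}enko model}

It costs little to prove this for some other ideals as well.

\begin{proposition}\label{prop.example}
In a Cohen model let $\calJ$ be a proper ideal on $\N$ that contains the finite sets and is
generated by at most $\aleph_1$ sets. Then $\A^\N/\calJ$ is a Parovi\v{c}enko model.
\end{proposition}

\begin{proof}
We start with $R=\Afin$. For (P1) let $x(n)=\langle a_k(n):k\in\omega\rangle$.

For (P2) consider the countable poset of pairs $(k,\langle s_n:n<m\rangle)$, where the $s_n$
are finite binary strings. A condition is extended by increasing $k$, extending the strings,
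and appending strings that begin with $k$ zeros, for the old value of~$k$.
A sufficiently generic filter yields a sequence $z$ in $2^\omega$ that converges to
$000\ldots$. Let $X=\langle X_n\rangle_n$ be a Borel set of $R$ and let $O_n$ be an open set
that differs from $X_n$ by a meagre set. Countably many dense sets ensure that $z(n)\in X_n$
iff $z(n)\in O_n$, for all~$n$. If there is $k$ such that $O_n\cap[0^k]=\emptyset$ for all but
finitely many $n$ then $\tv{z\in X}=0$. If not, then countably many further dense sets ensure
that $\tv{z\in X}\ne0$. Now apply~(C4).

For uncountable $I$ let $R_I$ consist of the classes of the sequences in $V_I$. By (C2) this is
a submodel. Suppose that $I\ne\kappa$ and let $x\in R$. By (C1) there are a Cohen real $g$ over
$V_I$ and a sequence $F\in V_I$ of Borel functions with $x(n)=F_n(g)$ for all~$n$. So $x=F(z)$,
where $z$ is the constant sequence with value~$g$. For a Borel set $X\in R_I$ we have
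$\tv{z\in X}=0$ iff for some $k$ the condition $g\restr k$ forces $\dot g\notin X_n$ for all
$n\ge k$. This happens iff for some $k$ the set $X_n\cap[g\restr k]$ is meagre for all but
finitely many~$n$. Thus $R_I$ is a Cohen submodel.

The submodels $R_I$ form a skeleton. Condition (S1) holds because $V$ satisfies $\CH$.
The representation just used shows that $R_I\vee R_K=R_{I\cup K}$, which is~(S3).
For (S2) note that $R_I\subseteq R_K$ iff $I\subseteq K$. The union $I$ of a countably directed
family of sets from $V$ belongs to $V$, by~(C3), and $R_I$ is the union of the corresponding
submodels because reals have countable supports.

Finally let $q:R\to\A^\N/\calJ$ be the quotient map. Suppose that $z$ is Cohen over $A$, with
standard part $g$, and that $B(A)$ contains the generators of~$\calJ$. For a Borel set $X\in A$
and $b\in B(A)$ we can make $X$ empty on $b$ without leaving~$A$. Hence $\tv{z\in X}\le b$ iff
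$\tv{X\cap[g\restr k]\text{ is not meagre}}\le b$ for some~$k$. It follows that $q(z)$ is Cohen
over $q[A]$. So (P1) and (P2) pass to the quotient, and the submodels $q[R_I]$, where $I$
contains a fixed set of size $\aleph_1$ that supports the generators, form a skeleton for the
same reasons as above.
\end{proof}

Under $\CH$ the same argument shows that $\Afin$ is a Parovi\v{c}enko model, with a one-element
skeleton. Proposition~\ref{prop.example} and Theorem~\ref{thm.unique} together give the
characterization.

\begin{corollary}\label{cor.char}
In a Cohen model with squares, and in particular in every Cohen model with
$\cont<\aleph_\omega$, a Boolean algebra is isomorphic to $\Pomfin$ if and only if it is the
algebra of truth values of a Parovi\v{c}enko model.\qed
\end{corollary}

\section{Uniqueness of Parovi\v{c}enko models}\label{sec.unique}

In this section $R$ and $R'$ are Parovi\v{c}enko models, with skeletons $\calS$ and $\calS'$.
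By (P1) any countably many countable sets in $R$ are contained in a single countable set in $R$,
and likewise in~$R'$.

\subsection{Choosing generically}

We first put (P2) in the form in which it is used.

\begin{lemma}\label{lem.choice}
Let $Y\in R$ be a countable set. Let $\varphi_k(v)$, for $k\in\omega$, be formulas with
parameters such that $(\exists v\in Y)(\varphi_0\wedge\dots\wedge\varphi_k)$ holds for all~$k$.
Let $\Xi$ be a set of fewer than $\cont$ formulas with parameters. Then there is $y\in R$ such
that
\begin{enumerate}
\item $y\in Y$ holds and every $\varphi_k(y)$ holds;
\item if $\xi\in\Xi$ and $\tv{\xi(y)}=0$ then
$\tv{(\exists v\in Y)(\varphi_0\wedge\dots\wedge\varphi_k\wedge\xi)}=0$ for some~$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=\{Y_i\}_i$ and let $E_k\in R$ be the set of those $i$ for which $Y_i$ satisfies
$\varphi_0,\dots,\varphi_k$. By (P1) the $E_k$ are terms of a sequence $E\in R$. Working in $R$,
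replace its $j$-th term by the last nonempty set among $E_0$, $E_0\cap E_1$, \dots,
$E_0\cap\dots\cap E_j$. This does not change the standard terms, and now ``$E$ is a decreasing
sequence of nonempty sets'' holds.

Still in $R$, define $P(w)$ for every $w\in2^\omega$ that begins with $0^j10^i1$: let $P(w)=Y_i$
if $i\in E_j$, and $P(w)=Y_{\min E_j}$ otherwise. Take a submodel $A$ of size less than $\cont$
that contains $Y$, $E$ and the parameters of~$\Xi$. Take $z$ as in (P2) and put $y=P(z)$. This is
defined, and (1) holds, because $z$ has infinitely many ones and begins with $k$ zeros for each
$k\in\omega$. For $\xi\in\Xi$ the set $\{w:\xi(P(w))\}$ is an open set in~$A$. If $\tv{\xi(y)}=0$
then it is meagre, and hence empty, in some $[0^k]$. So no $Y_i$ with $i\in E_k$ satisfies~$\xi$.
\end{proof}

This suffices for Parovi\v{c}enko's own argument.

\begin{lemma}\label{lem.base}
Subsets of $R$ and $R'$ of size at most $\aleph_1$ are contained in isomorphic members of $\calS$
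and $\calS'$ of size at most $\aleph_1$.
\end{lemma}

\begin{proof}
The empty map is elementary. Let $p$ be a countable elementary map and let $y\in R$. For a formula
$\xi$ with parameters from $\dom p$ let $\xi'$ be its translation by~$p$. List the formulas of this
kind that hold of $y$ as $\varphi_0,\varphi_1,\dots$. Take a countable set $Y\in R'$ that contains a
witness for each of the formulas $\varphi_0'\wedge\dots\wedge\varphi_k'\wedge\xi'$. Apply
Lemma~\ref{lem.choice} to $Y$, the $\varphi_k'$ and all the $\xi'$, to get $y'\in R'$.
If $\tv{\xi(y)}=0$ then $\neg\xi$ is on the list and so $\tv{\xi'(y')}=0$. If $\tv{\xi'(y')}=0$ then
$\tv{(\exists v)(\varphi_0'\wedge\dots\wedge\varphi_k'\wedge\xi')}=0$ for some $k$, and
elementarity of $p$ gives $\tv{\xi(y)}=0$. So $p\cup\{(y,y')\}$ is elementary. By symmetry we can
also add any element to the range of~$p$.

Now build increasing $\omega_1$-chains of countable elementary maps $p_\eta$ and of submodels
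$C_\eta\in\calS$ and $C_\eta'\in\calS'$ of size at most $\aleph_1$. By (S1) we can let $C_\eta$ and
$C_\eta'$ contain the given sets as well as the domain and range of $p_\eta$. The usual bookkeeping
puts each of their elements into the domain or range of a later map. By (S2) the unions are as
required.
\end{proof}

\subsection{The extension lemma}

Call an isomorphism $f:A\to A'$ \emph{good} if $|A|<\cont$ and if $A=\bigcup_kA_k$ and
$A'=\bigcup_kA_k'$ for increasing sequences from $\calS$ and~$\calS'$. We do not require that
$f[A_k]=A_k'$. A partial map $p$ from $R$ to $R'$ is \emph{compatible with $f$} if
\[
\tv{\bar x\in X}=0\quad\text{iff}\quad\tv{p\bar x\in fX}=0
\]
for all finite tuples $\bar x$ from $\dom p$ and all Borel sets $X\in A$.

\begin{lemma}\label{lem.extension}
Let $f$ be good and let $p$ be countable and compatible with~$f$. For every $y\in R$ there is
$y'\in R'$ such that $p\cup\{(y,y')\}$ is compatible with~$f$.
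\end{lemma}

\begin{proof}
All $A_k$ and $A_k'$ have size less than $\cont$, so they are Cohen submodels.

\begin{claim}\label{cl.interleave}
Every $f[A_k]$ is contained in some $A_m'$.
\end{claim}

Suppose that for each $m$ there is $a_m\in A_k$ with $fa_m\notin A_m'$. By (P1) the $a_m$ are terms
of a sequence, which we write as $F(z)$ with $F\in A_k$ and $z$ Cohen over $A_k$. Let $g$ be the
standard part of~$z$. For each $m$ there is $l$ such that ``$F(w)_m=a_m$ for comeagre many
$w\in[g\restr l]$'' holds. This formula defines $a_m$ from $F$, so it also defines $fa_m$ from~$fF$.
Choosing $m$ with $fF\in A_m'$ we get a contradiction.

\smallskip
For a Borel function $U\in A_k$ we call a Borel set $X\in A_k$ \emph{$U$-small} if ``$U^{-1}[X]$ is
meagre'' holds. The next claim reduces the many demands that $A_k$ makes on $y'$ to a single one.

\begin{claim}\label{cl.ccc}
For every such $U$ and every countable set $Y\in R'$ there is a $U$-small $X^*\in A_k$ such that
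$Y\cap fX\subseteq fX^*$ holds for all $U$-small $X\in A_k$.
\end{claim}

Take $m$ as in Claim~\ref{cl.interleave}. Write the sequence that lists $Y$ as $(fH)(w)$, where
$fH\in A_m'$ is a Borel function and $w$ is Cohen over $A_m'$. Next write the code $H$ as $E(z)$,
where $E\in A_k$ and $z$ is Cohen over~$A_k$.

Argue for a moment in $\A$. For a Borel set $X$ let $S_i(X)$ be the set of pairs $(s,t)$ such that
$E(s)$ codes a Borel function and the $i$-th term of $E(s)(t)$ lies in~$X$. This set is coanalytic, so
it has the Baire property, and $S_i$ preserves countable unions. By the countable chain condition there
is, among the $X$ with $U^{-1}[X]$ meagre, a set $X^*$ for which all $S_i(X^*)$ are largest modulo meagre
sets. By the Kuratowski-Ulam theorem we have, for every such $X$ and comeagre many $s$: if $E(s)$ codes a
Borel function then
\begin{equation}\label{eq.ccc}
E(s)(t)\cap X\subseteq X^*\text{ for comeagre many }t.
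\end{equation}

This conclusion holds in $R$, with a witness $X^*\in A_k$. Let $X\in A_k$ be $U$-small. The exceptional
$s$ are covered by a meagre Borel set in $A_k$, so \eqref{eq.ccc} holds with $H=E(z)$ in place of $E(s)$.
On applying $f$ we see that it holds for $fH$, $fX$ and $fX^*$. Now the exceptional $t$ are covered by a
meagre Borel set in $A_m'$, which $w$ avoids. This proves the claim.

\smallskip
We may assume that $p(0)=0$. List $\dom p$ as $\{x_i:i\in\omega\}$ and put $\bar x_k=(x_0,\dots,x_k)$ and
$u_k=(\bar x_k,y)$. By adding dummy coordinates we regard a Borel condition on $u_k$ as a condition on
$u_m$ for all $m\ge k$. Write $u_k=U_k(z_k)$, where $U_k\in A_k$ and $z_k$ is Cohen over $A_k$ with
standard part $g_k$. Put $U_{k,l}(w)=U_k((g_k\restr l)^\frown w)$. For Borel sets $X\in A_k$ we have
\begin{equation}\label{eq.type}
\tv{u_k\in X}=0\quad\text{iff}\quad X\text{ is $U_{k,l}$-small for some }l.
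\end{equation}

Let $K_{k,l}\in A_k$ be given by Lemma~\ref{lem.factor}, applied to $U_{k,l}$. Use (P2) to find $c\in R'$
that is Cohen over a submodel that contains $A'$ and the range of~$p$. In $R'$ form the countable sets
\[
Y_{k,l}=\{(fK_{k,l})(p\bar x_k,d):d\text{ is a finite modification of }c\}.
\]
We say that a set $Y\in R'$ \emph{avoids} a Borel set $X\in A_k$ if
$(\forall v\in Y)\bigl((p\bar x_k,v)\notin fX\bigr)$ holds.

\begin{claim}\label{cl.fibre}
Let $X\in A_k$. If $X$ is $U_{k,l}$-small then $Y_{k,l}$ avoids $X$. If $Y_{k,l}$ avoids $X$ then
$\tv{u_k\in X}=0$.
\end{claim}

Write $K=K_{k,l}$. Given a Borel set $S$, it is true for comeagre many $c$ that some finite modification
of $c$ lies in $S$ iff $S$ is not meagre. Hence $Y_{k,l}$ avoids $X$ iff $\tv{p\bar x_k\in f(X^K)}=0$.
By compatibility this is equivalent to $\tv{\bar x_k\in X^K}=0$.
If $X$ is $U_{k,l}$-small then so is $X^K\times2^\omega$, by part~(1) of Lemma~\ref{lem.factor}, and so
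$\tv{\bar x_k\in X^K}=0$. By part~(2) the set $X\setminus(X^K\times2^\omega)$ is always $U_{k,l}$-small,
so that $\tv{u_k\in X}\le\tv{\bar x_k\in X^K}$. The claim follows.

\smallskip
Take a countable set $Y\in R'$ that contains all $Y_{k,l}$. Apply Claim~\ref{cl.ccc} to $U_{k,l}$ and
$\{p\bar x_k\}\times Y$ to get $X_{k,l}\in A_k$. Let $\varphi_{k,l}(v)$ be the formula
$(p\bar x_k,v)\notin fX_{k,l}$. We observe:
\begin{itemize}
\item[$(*)$] given finitely many of these formulas, there is for every large enough $m$ an $l$ such that
all members of $Y_{m,l}$ satisfy them.
\end{itemize}
Indeed, the union $Z$ of the finitely many sets $X_{k,j}$ involved belongs to $A_m$ and satisfies
$\tv{u_m\in Z}=0$. By \eqref{eq.type} it is $U_{m,l}$-small for some $l$, and then $Y_{m,l}$ avoids it.

By $(*)$ we can apply Lemma~\ref{lem.choice} in $R'$ to $Y$ and the $\varphi_{k,l}$, with $\Xi$ consisting
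of all formulas $(p\bar x_m,v)\in fX$, where $m\in\omega$ and $X\in A_m$. Let $y'$ be the result, and let
$X\in A_m$ be a Borel set.

If $\tv{u_m\in X}=0$ then $X$ is $U_{m,l}$-small for some~$l$. Since $y'\in Y$ and $\varphi_{m,l}(y')$ hold,
the choice of $X_{m,l}$ gives $\tv{(p\bar x_m,y')\in fX}=0$.

Conversely, suppose that $\tv{(p\bar x_m,y')\in fX}=0$. Then there are finitely many formulas
$\varphi_{k,j}$ such that the set of members of $Y$ that satisfy them avoids~$X$. After increasing $m$ we
get from $(*)$ an $l$ such that $Y_{m,l}$ avoids $X$. By Claim~\ref{cl.fibre} we have $\tv{u_m\in X}=0$.
\end{proof}

\begin{lemma}\label{lem.join}
Let $f:A\to A'$ be good, let $C\in\calS$ and $C'\in\calS'$, and let $p:C\to C'$ be a bijection that is
compatible with~$f$. Then $f\cup p$ extends to an isomorphism from $A\vee C$ onto $A'\vee C'$.
\end{lemma}

\begin{proof}
By (S3) the sets $A\vee C=\bigcup_k(A_k\vee C)$ and $A'\vee C'$ are submodels. Send $F(c)$ to $(fF)(pc)$.
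A quantifier-free formula about $F_1(c_1),\dots,F_n(c_n)$ says that $(c_1,\dots,c_n)$ lies in a certain Borel
set $X\in A$, and $fX$ is the corresponding set for $fF_1,\dots,fF_n$. So our map is a well-defined
bijection that is elementary for quantifier-free formulas, and hence an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.unique}}

Under $\CH$ the theorem is Lemma~\ref{lem.base}. So assume $\cont>\aleph_1$ and let $f_0$ be an isomorphism
between members of $\calS$ and $\calS'$ of size at most $\aleph_1$; Lemma~\ref{lem.base} provides one. We must
extend $f_0$ in such a way that all intermediate maps are good.

\subsubsection*{The case $\cont<\aleph_\omega$}
We prove the following for all $n\ge1$ with $\aleph_n\le\cont$. The largest such $n$ gives the theorem.
\begin{quote}
If $f:A\to A'$ is good then any subsets of $R$ and $R'$ of size at most $\aleph_n$ are contained in
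$C\in\calS$ and $C'\in\calS'$, of size at most $\aleph_n$, such that $f$ extends to an isomorphism
$A\vee C\to A'\vee C'$ that maps $C$ onto~$C'$.
\end{quote}
For $n=1$ repeat the recursion from Lemma~\ref{lem.base} with maps that are compatible with~$f$. Use
Lemma~\ref{lem.extension}, for $f$ and for $f^{-1}$, at successor steps and Lemma~\ref{lem.join} at the end.

To go from $n$ to $n+1$ we build, for $\xi<\omega_{n+1}$, increasing chains of submodels $C_\xi\in\calS$ and
$C_\xi'\in\calS'$ of size at most $\aleph_n$, and of isomorphisms $A\vee C_\xi\to A'\vee C_\xi'$ that extend $f$
and map $C_\xi$ onto $C_\xi'$. At a stage $\xi>0$ the map built so far has domain
$\bigcup_{\eta<\xi}(A\vee C_\eta)$, which has size less than~$\cont$. If $\xi$ is a successor or has uncountable
cofinality then $\bigcup_{\eta<\xi}C_\eta\in\calS$. If $\xi=\sup_k\eta_k$ then the domain is
$\bigcup_k(A_k\vee C_{\eta_k})$. The same goes for the range, so the map is good in either case.
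Apply the statement for $n$ to it, with sets that contain all earlier $C_\eta$ and $C_\eta'$ and the $\xi$-th
elements of the given sets. The new domain is $A\vee C_\xi$, because this is a submodel that contains $C_\xi$
and the old domain. In the end take unions and use~(S2).

\subsubsection*{The case of a Cohen model with squares}
Let $\lambda=\cont$ and assume that $R$ and $R'$ both have $\lambda$ as their underlying set. In $V$ fix a
function $e$ that assigns an enumeration in type $\omega_1$ to each subset of $\lambda$ of size~$\aleph_1$. Let the
parameter $x$ consist of $e$ and of names for $R$, $R'$, $\calS$, $\calS'$ and $f_0$. Take
$\langle M_\alpha:\alpha<\lambda\rangle$ as in Subsection~\ref{subsec.elem} and put $C_\alpha=M_\alpha\cap\lambda$.

If $N$ is a closed substructure with $x\in N$ then $N\cap\lambda\in\calS$. Indeed, the members of
$\calS\cap N[G]$ of size at most $\aleph_1$ are subsets of $N\cap\lambda$. By (S1), elementarity and the covering
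property of $N[G]$ they form a countably directed family with union $N\cap\lambda$. Likewise $N\cap\lambda\in\calS'$.

Let $D_\alpha$ be the closure of $\dom f_0\cup\bigcup_{\beta<\alpha}C_\beta$ under the operation
$(F,c)\mapsto F(c)$ of~$R$. Define $D_\alpha'$ in the same way in $R'$, starting from the range of~$f_0$.
Then $|D_\alpha|<\cont$ and $D_{\alpha+1}=D_\alpha\vee C_\alpha$. If $\bigcup_{\beta<\alpha}M_\beta=\bigcup_kN_k$,
with the $N_k$ closed and containing $x$, then $D_\alpha$ is the union of the submodels
$\dom f_0\vee(N_0\cap\lambda)\vee\dots\vee(N_k\cap\lambda)$. So every isomorphism from $D_\alpha$ onto $D_\alpha'$ is good.

We construct such isomorphisms $f_\alpha$ recursively, taking unions at limits. Given $f_\alpha$, run through the
enumeration $e(C_\alpha)$ and use Lemma~\ref{lem.extension} to put each element first into the domain and then into
the range of a map $p$ that is compatible with~$f_\alpha$. Always choose the least possible ordinal.
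The map $f_\alpha$ is definable from the parameters and $\langle C_\beta:\beta<\alpha\rangle$, so it belongs to
$M_\alpha[G]$. Every proper initial segment of $e(C_\alpha)$ belongs to $M_\alpha$, hence so do all ordinals that we
choose. Thus $p$ ends up as a bijection from $C_\alpha$ onto $C_\alpha$, and Lemma~\ref{lem.join} yields
$f_{\alpha+1}$. The union of the $f_\alpha$ is an isomorphism from $R$ onto~$R'$.\qed

\section{Recovering arithmetic from $\Pomfin$}\label{sec.lift}

Throughout this section we work in a Cohen model; squares are not needed. Our aim is the following theorem.

\begin{theorem}[$\cont\ge\aleph_3$]\label{thm.lift}
Every automorphism of $\Pomfin$ is induced by exactly one automorphism of $\Afin$.
\end{theorem}

Fix an automorphism $\Phi$ of $\Pomfin$. A \emph{$\Phi$-map} on a set $D\subseteq\N^\N$ is a function
$\Psi:D\to\N^\N$ such that
\[
\Phi\tv{f=h}=\tv{\Psi f=\Psi h}\qquad(f,h\in D).
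\]
We write $D_I=\N^\N\cap V_I$. We shall find $\Phi$-maps on the sets $D_I$ with $|I|=\aleph_2$, and then normalize them
so that they fit together.

\subsection{Local maps}

Let $Q$ be $\N$ or $\N^2$. Call a set $D\subseteq Q^\N$ \emph{rich} if for every family of $\aleph_1$ many pairs $(f,b)$,
with $f\in D$ and $0\ne b\in\Pomfin$, there is $h\in D$ such that $\tv{f=h}\wedge b\ne0$ for all these pairs.
If $|I|\ge\aleph_2$ then $D_I$ is rich: let $h$ be Cohen over a model $V_K$, with $|K|=\aleph_1$, that contains the pairs.
The image of a rich set under a $\Phi$-map is rich. So is the product of two rich sets, as one sees by choosing the two
coordinates of $h$ in turn.

A map $t:D\to\Pomfin$ is \emph{local} if always $t(f)\wedge\tv{f=h}=t(h)\wedge\tv{f=h}$.
A map $T:D\to\N^\N$ is \emph{local} if always $\tv{f=h}\le\tv{Tf=Th}$.
The next lemma is a relative of the triviality of coherent families in the Cohen model~\cite{DSV}, and of the theorem
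on coordinate-respecting maps that De Bondt, Farah and Vignati~\cite{DFV} derived from forcing axioms.

\begin{lemma}\label{lem.local}
Let $D$ be rich.
\begin{enumerate}
\item For every local $t:D\to\Pomfin$ there is $Z$ with $t(f)=\tv{f\in Z}$ for all $f\in D$.
\item If $D\subseteq\N^\N$ then for every local $T:D\to\N^\N$ there are functions $\pi_n:\N\to\N$ such that, for each
$f\in D$, we have $(Tf)(n)=\pi_n(f(n))$ for all but finitely many~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a closed substructure $N$ of size $\aleph_1$ with $D,t\in N[G]$. Take $h\in D$ such that $\tv{f=h}$ meets every
nonzero $b\in N[G]$, for every $f\in D\cap N[G]$. Let $\Gamma$ be the graph of the restriction of $h$ to a representative
of $t(h)$. Apply Lemma~\ref{lem.trace}(1) to $\Gamma$ and $N\cap\kappa$ to get $\calZ\in N[G]$.

Let $f\in D\cap N[G]$. By locality $\tv{f\in\Gamma}=t(f)\wedge\tv{f=h}$. So the part of the graph of $f$ that lies over the
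complement of $t(f)$ is almost disjoint from $\Gamma$. Hence there is $Z\in\calZ$ with $\Gamma\subseteq Z$ and
$\tv{f\in Z}\le t(f)$. The difference $t(f)\setminus\tv{f\in Z}$ belongs to $N[G]$ and is disjoint from $\tv{f=h}$, so it is zero.

By elementarity there is for \emph{every} $f\in D$ some $Z\in\calZ$ with $t(f)=\tv{f\in Z}$. Take a $Z$ that works for~$h$.
For $f\in D\cap N[G]$ the symmetric difference of $t(f)$ and $\tv{f\in Z}$ belongs to $N[G]$ and is disjoint from $\tv{f=h}$,
so it is zero. Since $Z\in N[G]$, elementarity shows that $Z$ works for all $f\in D$.

(2) Apply (1) to the map $(f,h)\mapsto\tv{Tf=h}$ on $D\times\N^\N$. Let $\pi_n(i)$ be the least $j$ with $(i,j)\in Z_n$, or $0$
if there is none. Fix $f$ and put $h(n)=\pi_n(f(n))$. From $\tv{(f,Tf)\in Z}=1$ we get $\tv{(f,h)\in Z}=1$, that is,
$\tv{Tf=h}=1$.
\end{proof}

As a consequence we can argue by induction on functions.

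\begin{lemma}\label{lem.induction}
Let $|I|\ge\aleph_2$ and let $t:D_I\to\Pomfin$ be local. If $t(0)=1$ and $t(f)\le t(f+1)$ for all $f$, then $t(f)=1$ for all~$f$.
\end{lemma}

\begin{proof}
Take $Z$ as in Lemma~\ref{lem.local}. Then $0\in Z_n$ for all but finitely many~$n$. If $Z_n\ne\N$ infinitely often then for
infinitely many $n$ we can choose $w(n)\in Z_n$ with $w(n)+1\notin Z_n$. Some $f\in D_I$ is Cohen over a model $V_J$ that contains
$w$, and so agrees with $w$ infinitely often. This contradicts $t(f)\le t(f+1)$.
\end{proof}

\subsection{Constructing $\Phi$-maps}

From now on we assume $\kappa\ge\aleph_3$. Let $I=M\cap\kappa$, where $M$ is a closed substructure of size $\aleph_2$ with
$\omega_2\subseteq M$ and $\Phi\in M[G]$. Then $\Phi$ and $\Phi^{-1}$ map elements of $V_I$ to elements of~$V_I$.
Because $I\ne\kappa$ we can fix a function $g_1\in\N^\N$ that is Cohen over~$V_I$. For $f\in D_I$ put
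\[
a_f=\Phi\tv{g_1=f}.
\]
Each $a_f$ needs only countably many coordinates outside $I$, but a priori these depend on~$f$. The heart of the proof is that
they do not. The argument uses the set that was the obstacle in the introduction.

\begin{lemma}\label{lem.support}
There is a countable set $J$ such that $a_f\in V_{I\cup J}$ for all $f\in D_I$.
\end{lemma}

\begin{proof}
Take a closed substructure $N$ of size $\aleph_1$ with $I\in N$ and $\Phi,g_1\in N[G]$, and put $K=N\cap\kappa$.
As $I\not\subseteq K$ there is $g_2\in D_I$ that is Cohen over~$V_K$. Let $d=\Phi\tv{g_1=g_2}$. Since $\tv{g_1=g_2}$ meets every
nonzero element of $N[G]$, so does~$d$. Choose a countable $L$ with $d\in V_L$ and put $J=L\cap K$. Note that $J\in N$.

Let $f\in D_I\cap N[G]$. Then $a_f\in V_K$, while
\[
a_f\wedge d=\Phi\tv{g_2=f}\wedge d\in V_{I\cup L}.
\]
By Lemma~\ref{lem.trace}(2) there is $e\in V_{K\cap(I\cup L)}$ with $a_f\wedge d\le e\le a_f$. Now $a_f\setminus e$ belongs to
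$N[G]$ and is disjoint from $d$, so $a_f=e\in V_{I\cup J}$. All parameters of the assertion of the lemma, including $J$, belong to
$N[G]$. So by elementarity it is true for all $f\in D_I$.
\end{proof}

\begin{lemma}\label{lem.map}
There is a $\Phi$-map on $D_I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.support} there is $g\in2^\omega$, Cohen over $V_I$, such that every $a_f$ belongs to $V_I[g]$. Choose a name
$\tau_f\in V_I$ for a representative of $a_f$ and put
\[
S_f(n)=\{s\in2^{<\omega}:s\Vdash n\in\tau_f\}.
\]
Fix $k$. The set of those $n$ for which $S_f(n)$ contains no extension of $g\restr k$ belongs to $V_I$ and is disjoint from~$a_f$.
But $\tv{g_1=f}$ meets every nonzero element of $V_I$, hence so does $a_f$. So this set is finite.

For each $n$ well-order $2^{<\omega}$ in such a way that, for every $k\le n$, the extensions of $g\restr k$ form an initial segment.
Let $(\Psi f)(n)$ be the first element of $S_f(n)$ in the $n$-th well-order, if there is one. By what we just saw, for each $k$ and
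all but finitely many $n$, it is the first extension of $g\restr k$ in $S_f(n)$.

Let $f,h\in D_I$ and let $X\in V_I$ represent $\Phi\tv{f=h}$. The elements $a_f$ and $a_h$ agree on $X$ and are disjoint outside~$X$.
Take $k$ such that $g\restr k$ forces that $\tau_f$ and $\tau_h$ behave in this way from $k$ on, and let $n\ge k$.
If $n\in X$ then $S_f(n)$ and $S_h(n)$ contain the same extensions of $g\restr k$. If $n\notin X$ then they have no such extension in
common. Therefore $X$ represents $\tv{\Psi f=\Psi h}$. It remains to identify $2^{<\omega}$ with~$\N$.
\end{proof}

Call a $\Phi$-map \emph{normal} if $\Psi0=^*0$ and $\Psi(f+1)=^*\Psi f+1$ for all~$f$.

\begin{lemma}\label{lem.normal}
There is a normal $\Phi$-map on $D_I$.
\end{lemma}

\begin{proof}
Let $\Psi$ be any $\Phi$-map on $D_I$. The assignments $\Psi f\mapsto\Psi(f+1)$ and $\Psi f\mapsto\Psi(\max\{f-1,0\})$ are well defined
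modulo finite sets, and they are local on the rich set $\Psi[D_I]$. By Lemma~\ref{lem.local} they are given by sequences of functions
$s_n$ and $r_n$ respectively. Put $o=\Psi0$ and
\[
E_n=\{i:r_n(s_n(i))=i\text{ and }s_n(i)\ne o(n)\}.
\]
Then $\tv{\Psi f\in E}=1$ for every~$f$. Consider the longest initial part of the sequence $o(n)$, $s_n(o(n))$, $s_n^2(o(n))$, \dots\ that
stays inside $E_n$, and let $O_n$ be its set of terms. These terms are distinct, because $s_n$ is one-to-one on $E_n$ and does not take the
value $o(n)$ there.

The map $t(f)=\Phi^{-1}\tv{\Psi f\in O}$ satisfies the assumptions of Lemma~\ref{lem.induction}. So for each $f$ we have
$(\Psi f)(n)\in O_n$ for all but finitely many~$n$. Replace $(\Psi f)(n)$ by its position in the sequence above. The result is a normal
$\Phi$-map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.lift}}

If $|I|\ge\aleph_2$ then any two normal $\Phi$-maps $\Psi_1$ and $\Psi_2$ on $D_I$ agree modulo finite sets: apply Lemma~\ref{lem.induction} to
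$t(f)=\Phi^{-1}\tv{\Psi_1f=\Psi_2f}$. The sets $I$ of the previous subsection form a directed family, and the corresponding sets $D_I$ cover
$\N^\N$. So the maps from Lemma~\ref{lem.normal} combine to give a normal $\Phi$-map $\Psi$ on all of $\N^\N$, which is unique. There is also a
normal $\Phi^{-1}$-map. Both compositions of the two are normal maps for the identity, and hence equal to the identity. Thus $\Psi$ is a bijection of
$\N^\N/\fin$.

For fixed $f$ apply Lemma~\ref{lem.induction} to $h\mapsto\Phi^{-1}\tv{\Psi(f+h)=\Psi f+\Psi h}$. This shows that $\Psi$ preserves addition. The same
argument then shows that it preserves multiplication.

Let $E$ be a sequence of subsets of~$\N$. The map $h\mapsto\Phi\tv{\Psi^{-1}h\in E}$ is local, so there is a sequence $\Psi E$ of sets with
\[
\Phi\tv{f\in E}=\tv{\Psi f\in\Psi E}\qquad(f\in\N^\N).
\]
The value $\tv{E\ne F}$ is the maximum of the values $\tv{f\in E\mathbin\triangle F}$. Hence this formula determines $\Psi E$ modulo finite sets, and
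$\Phi\tv{E=F}=\tv{\Psi E=\Psi F}$. The same construction for $\Phi^{-1}$ gives an inverse. So $\Psi$ is an automorphism of $\Afin$ that induces~$\Phi$.

Any automorphism that induces $\Phi$ is a normal $\Phi$-map on the numbers and satisfies the displayed formula, so it is equal to~$\Psi$.\qed

\begin{remark}
Suppose that $\cont\ge\aleph_3$ and that the Cohen model has squares. By Theorems \ref{thm.unique} and~\ref{thm.lift} every isomorphism between the
algebras of truth values of two Parovi\v{c}enko models comes from exactly one isomorphism between the models. So the model in Corollary~\ref{cor.char} is
determined by the algebra, up to a unique isomorphism.
\end{remark}

\section{Applications to $\Nstar$}\label{sec.appl}

\subsection{Copies and automorphisms}

We begin with two consequences of the characterization. For $\cont=\aleph_2$ the first is contained in~\cite{DH}.

\begin{corollary}
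In a Cohen model with squares every nonempty closed subset of $\Nstar$ of character at most $\aleph_1$ is homeomorphic to~$\Nstar$.
\end{corollary}

\begin{proof}
Its algebra of clopen sets is $B(\A^\N/\calJ)$ for an ideal $\calJ$ as in Proposition~\ref{prop.example}.
\end{proof}

The second is the extension theorem stated in~\cite{BD}, which we discussed in the introduction.

\begin{corollary}\label{cor.extend}
In a Cohen model with squares every automorphism of $\Pomfin$ in $V$, or in a model $V_I$ with $|I|=\aleph_1$, extends to an automorphism of $\Pomfin$
in $V[G]$.
\end{corollary}

\begin{proof}
The step from $V$ to $V_I$ is the argument of Shelah and Stepr\=ans~\cite{ShSt}. So let $\phi\in V_I$ be given. By Theorem~\ref{thm.unique} it suffices to
find an automorphism of the submodel $R_I$ from Proposition~\ref{prop.example} that induces~$\phi$.

We work in $V_I$, where $\CH$ holds and $R_I$ is $\Afin$. We go back and forth with countable maps $p$ that satisfy
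$\phi\tv{\vartheta(\bar a)}=\tv{\vartheta(p\bar a)}$ for all formulas~$\vartheta$. Given $p$ and $y$, list the formulas with parameters from $\dom p$ as
$\vartheta_k(v)$. Let $\vartheta_k'$ be their translations by $p$ and let $b_k$ represent $\phi\tv{\vartheta_k(y)}$.
Apply the assumption on $p$ to the existential closures of the Boolean combinations of $\vartheta_0,\dots,\vartheta_k$. It shows that for all but finitely many $n$
there is $v$ such that, for all $j\le k$, the formula $\vartheta_j'(v)$ is true at coordinate $n$ iff $n\in b_j$. Let $y'(n)$ be such a $v$ for the largest
possible $k\le n$. Then $(y,y')$ can be added to~$p$.
\end{proof}

The step from $V$ to $V_I$ allows us to extend the identity in such a way that a Cohen set goes to its complement. No extension of this automorphism is trivial.
Indeed, an almost permutation that moves infinitely many points fixes only a meagre family of sets modulo finite, whereas $\Pow(\N)\cap V$ is not meagre.
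So Theorem~\ref{thm.lift} is not just a statement about trivial automorphisms.

\subsection{The autohomeomorphism group}

In the rest of this section we work in an arbitrary Cohen model. The idempotents of the ring $\Z^\N/\fin$ form a copy of $\Pomfin$.

\begin{corollary}[$\cont\ge\aleph_3$]
Restriction to the idempotents is an isomorphism from the automorphism group of the ring $\Z^\N/\fin$ onto that of $\Pomfin$.
\end{corollary}

\begin{proof}
Restriction is onto by Theorem~\ref{thm.lift}. A ring automorphism preserves $\N^\N/\fin$, the set of sums of four squares. If it fixes all idempotents then it preserves
$\tv{f=h}$, the largest idempotent that annihilates $f-h$. It is then a normal map for the identity, so it is the identity.
\end{proof}

Let $\sigma$ be the automorphism of $\Pomfin$ induced by the shift. Brian~\cite{Br} proved that $\sigma$ and $\sigma^{-1}$ are conjugate under~$\CH$.

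\begin{corollary}[$\cont\ge\aleph_3$]
The shift is not conjugate to its inverse, and it commutes with its own powers only.
\end{corollary}

\begin{proof}
We also write $\sigma$ for the extension to $\Afin$, given by $(\sigma x)(n)=x(n+1)$. Suppose that $\Phi\sigma=\sigma^\epsilon\Phi$, where $\epsilon=\pm1$, and let $\Psi$ be
the extension of~$\Phi$. By uniqueness $\Psi\sigma=\sigma^\epsilon\Psi$. The identity function $\iota$ satisfies $\sigma\iota=\iota+1$, so $f=\Psi\iota$ satisfies
$f(n+\epsilon)=f(n)+1$ for all but finitely many~$n$. This rules out $\epsilon=-1$. If $\epsilon=1$ then after composing with a power of $\sigma$ we have $\Psi\iota=\iota$.
The constant sequences are the fixed points of $\sigma$. So $\Psi$ sends a constant set $a$ to a constant set with the same standard members, that is, to itself.
Hence $\Phi$ fixes $\tv{\iota\in a}$, which is the class of~$a$.
\end{proof}

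\subsection{Topological types of points}

\begin{corollary}[$\cont\ge\aleph_3$]\label{cor.points}
If an autohomeomorphism of $\Nstar$ takes $u$ to $v$ then the ultrapowers $\A^\N/u$ and $\A^\N/v$ are isomorphic. In particular so are the fields
$\mathbb R^\N/u$ and $\mathbb R^\N/v$.
\end{corollary}

\begin{proof}
If $\Phi[u]=v$ and $\Psi$ induces $\Phi$ then $\tv{\varphi(\bar a)}\in u$ iff $\tv{\varphi(\Psi\bar a)}\in v$.
\end{proof}

Stepr\=ans~\cite{St} proved that in the $\aleph_2$-Cohen model any $P$-point can be taken to any other by an autohomeomorphism. The construction in the next proof goes back to
Roitman~\cite{Ro} and Canjar~\cite{Ca}.

\begin{proposition}
If $\cont\ge\aleph_3$ then there are $P$-points of different topological types. If $\cont=\aleph_2$ then the conclusions of Corollary~\ref{cor.points} and
Theorem~\ref{thm.lift} are false.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor.points} and Stepr\=ans' theorem it suffices to find, for $i=1,2$, a $P$-point $u$ such that $\N^\N/u$ has cofinality $\aleph_i$.
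In $V$ write $\kappa$ as the union of a strictly increasing chain $\langle I_\xi:\xi<\omega_i\rangle$. We choose increasing free ultrafilters $u_\xi$ on the algebras
$\Pow(\N)\cap V_{I_\xi}$. Given $u_\xi$, take $c_\xi,d_\xi\in\N^\N\cap V_{I_{\xi+1}}$ that are mutually Cohen over $V_{I_\xi}$.
Consider the sets $\bigcup_k(X_k\cap c_\xi(k))$, for decreasing sequences $\langle X_k\rangle_k\in V_{I_\xi}$ of members of $u_\xi$, and the sets $\{n:f(n)<d_\xi(n)\}$, for
$f\in V_{I_\xi}$. By genericity their finite intersections are infinite, and we let $u_{\xi+1}$ contain all of them. Every real belongs to some $V_{I_\xi}$. So
$u=\bigcup_\xi u_\xi$ is a $P$-point, and the $d_\xi$ are increasing and cofinal modulo~$u$.
\end{proof}

\section{Problems}

\subsection{Beyond $\aleph_\omega$}

Proposition~\ref{prop.example} and Theorem~\ref{thm.lift} do not need squares. These were used only to organize the recursion in Section~\ref{sec.unique}.

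\begin{question}
Are all Parovi\v{c}enko models isomorphic in every Cohen model? In particular, is this so when the ground model satisfies
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$?
\end{question}

\subsection{Points}

Corollary~\ref{cor.points} gives an invariant of points, and one would like to know how close it comes to being complete.

\begin{question}
In the $\aleph_3$-Cohen model, do $P$-points $u$ and $v$ have the same topological type whenever $\A^\N/u$ and $\A^\N/v$ are isomorphic?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} A.~Avil\'es and C.~Brech, \emph{A Boolean algebra and a Banach space obtained by push-out iteration}, Topology Appl. \textbf{158} (2011), 1534--1550.

\bibitem{Br} W.~Brian, \emph{Does $\Pow(\omega)/\mathrm{Fin}$ know its right hand from its left?}, arXiv:2402.04358.

\bibitem{BD} W.~Brian and A.~Dow, \emph{Nontrivial automorphisms of $\Pow(\omega)/\mathrm{Fin}$ in Cohen models}, arXiv:2603.07214.

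\bibitem{BDH} W.~Brian, A.~Dow and K.~P. Hart, \emph{$\mathbb M^*$, $\N^*$, and $\mathbb H^*$}, arXiv:2505.04425.

\bibitem{Ca} M.~Canjar, \emph{Countable ultraproducts without CH}, Ann. Pure Appl. Logic \textbf{37} (1988), 1--79.

\bibitem{DFV} B.~De Bondt, I.~Farah and A.~Vignati, \emph{Trivial isomorphisms between reduced products}, arXiv:2307.06731.

\bibitem{Dow} A.~Dow, \emph{Autohomeomorphisms of pre-images of $\N^*$}, arXiv:2406.09319.

\bibitem{DH} A.~Dow and K.~P. Hart, \emph{Applications of another characterization of $\beta\N\setminus\N$}, Topology Appl. \textbf{122} (2002), 105--133.

\bibitem{DSV} A.~Dow, P.~Simon and J.~E. Vaughan, \emph{Strong homology and the proper forcing axiom}, Proc. Amer. Math. Soc. \textbf{106} (1989), 821--828.

\bibitem{FKS} S.~Fuchino, S.~Koppelberg and S.~Shelah, \emph{Partial orderings with the weak Freese-Nation property}, Ann. Pure Appl. Logic \textbf{80} (1996), 35--54.

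\bibitem{Ge} S.~Geschke, \emph{On tightly $\kappa$-filtered Boolean algebras}, Algebra Universalis \textbf{47} (2002), 69--93.

\bibitem{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{Ku} K.~Kunen, \emph{Set theory. An introduction to independence proofs}, North-Holland, Amsterdam, 1980.

\bibitem{Mi} A.~W. Miller, \emph{The Baire category theorem and cardinals of countable cofinality}, J. Symbolic Logic \textbf{47} (1982), 275--288.

\bibitem{Par} I.~I. Parovi\v{c}enko, \emph{A universal bicompact of weight $\aleph$}, Soviet Math. Dokl. \textbf{4} (1963), 592--595.

\bibitem{Ro} J.~Roitman, \emph{Non-isomorphic hyper-real fields from non-isomorphic ultrapowers}, Math. Z. \textbf{181} (1982), 93--96.

\bibitem{ShSt} S.~Shelah and J.~Stepr\=ans, \emph{Non-trivial homeomorphisms of $\beta N\setminus N$ without the continuum hypothesis}, Fund. Math. \textbf{132} (1989), 135--141.

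\bibitem{SoSo} D.~T. Soukup and L.~Soukup, \emph{Infinite combinatorics plain and simple}, J. Symbolic Logic \textbf{83} (2018), 1247--1281; arXiv:1705.06195.

\bibitem{St} J.~Stepr\=ans, \emph{Topological invariants in the Cohen model}, Topology Appl. \textbf{45} (1992), 85--101.

\end{thebibliography}

\end{document}
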